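\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qbins}[2]{{\textstyle\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Conjugate Bailey pairs and the $q$-Pascal rule]
{Fractional-level conjugate Bailey pairs from the $q$-Pascal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 05A30, 05A19; Secondary 33D15, 17B67}

\begin{abstract}
A short proof is given of the theorem of Schilling and Warnaar by which
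one-dimensional configuration sums and fractional-level A$_1^{(1)}$ string
functions form conjugate Bailey pairs. It is shown that the series to be
summed telescopes, as a result of the Pascal rule for Gaussian polynomials.
No summation or transformation formula for $q$-series is needed.
The same argument gives a terminating form of the underlying conjugate
Bailey pairs, and the formula for the difference of two partial theta
functions.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Notation}
We fix $0<|q|<1$ and write $\Zp=\{0,1,2,\dots\}$. As usual,
$(a)_{\infty}=\prod_{k\geq 0}(1-aq^k)$,
$(a)_n=(a)_{\infty}/(aq^n)_{\infty}$ and $(a,b)_n=(a)_n(b)_n$.
In particular, $1/(q)_n=(q^{n+1})_{\infty}/(q)_{\infty}$ is defined for
every $n\in\Z$, and is zero when $n<0$.

\section{Conjugate Bailey pairs}\label{sec intro}

Bailey's method \cite{Bailey49} for proving identities of
Rogers--Ramanujan type takes two pairs of sequences as its input.
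The second of these, now known as a conjugate Bailey pair relative to $a$,
is a pair $(\gamma,\delta)$ such that
\begin{equation}\label{CBP}
\gamma_L=\sum_{r=L}^{\infty}\frac{\delta_r}{(q)_{r-L}(aq)_{r+L}}
\qquad\text{for all $L\in\Zp$.}
\end{equation}
For a long time few solutions of \eqref{CBP} were known. In 1999 Schilling
and Warnaar \cite[Thm.~4.1, Cor.~4.2]{SW02} found a large family, in which
$\delta$ consists of configuration sums of the Andrews--Baxter--Forrester
models and $\gamma$ of A$_1^{(1)}$ string functions at fractional level.

Their proof goes through an identity for the partial theta function
$\theta(x)=\sum_{i\geq 0}(-1)^i q^{\binom{i}{2}}x^i$, namely
\cite[Lemma~4.3]{SW02}
\begin{equation}\label{diff}
\frac{\theta(y)-\theta(x)}{(q)_{\infty}}=(x-y)\sum_{n=0}^{\infty}
\frac{q^n(xyq^n)_n}{(q)_n}\,(xq^{n+1},yq^{n+1})_{\infty}.
\end{equation}
To establish it they expand the right side as a fourfold sum and
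then resum, using the $q$-binomial theorem, both of Euler's
$q$-exponential sums and the $q$-Chu--Vandermonde sum.

Equation \eqref{diff} has since acquired two companions, Warnaar's formula
for $\theta(x)+\theta(y)-1$ \cite{Warnaar03} and the formula of Andrews
and Warnaar for $\theta(x)\theta(y)$ \cite{AW07}, and it can be deduced from
either. Berkovich \cite{Berkovich} gave two derivations from the first,
one by the nonterminating Sears--Carlitz transformation and one by a
$q$-difference equation. The shortest earlier route known to us is that of
\cite{AW07}, extended by Wang and Ma \cite{WM18} so as to cover all three
formulas. There one first transforms $\theta$ into two different basic
hypergeometric series, multiplies these, evaluates the terminating
${_2\phi_1}$ in the product, and finally combines instances of the result.
Closest in spirit to the present paper are the telescoping proofs of the
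two companions by Chen and Xia \cite{CX09}. They verify a second-order
$q$-difference equation in $x$ by means of a $q$-Gosper certificate,
show that its iteration converges, and then settle the case $x=0$ with
Euler's sums.
Further treatments of these identities, analytic and combinatorial, are in
\cite{Chen26,JKK16,Kim10,Ma12,Sun20}, and an approach to conjugate Bailey
pairs through Kostka polynomials is in \cite{Warnaar04}.

Here we compute the partial sums of \eqref{CBP} directly. Let us
explain where the formula for them comes from. Jacobi's triple product
identity has the classical finite form \cite[\S 323]{MacMahon}
\begin{equation}\label{MM}
\sum_{i\in\Z}(-1)^i q^{\binom{i}{2}}x^i\qbin{2n+m}{n-i}=(q/x)_m(x,y)_n,
\qquad xy=q^{m+1}.
\end{equation}
In the familiar inductive proof one uses the $q$-Pascal rule to see that
the step from $n$ to $n+1$ multiplies the sum by $(1-xq^n)(1-yq^n)$.
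We borrow this step and apply it to the terms with $i\geq 1$ only.
The multiplier is unchanged, but there are now boundary terms.
Since the multiplier is symmetric in $x$ and $y$, we may subtract the same
relation with $x$ and $y$ interchanged. A single boundary term survives,
and after normalization it is the summand of \eqref{CBP}.
Neither \eqref{diff} nor \eqref{MM} is assumed in what follows.

Section~\ref{sec def} contains the definitions, and in Section~\ref{sec main}
we state and prove the results of Schilling and Warnaar.
In Section~\ref{sec fin} we read off from the proof a terminating conjugate
Bailey pair, as well as \eqref{diff} for arbitrary $x$ and $y$.

\section{Gaussian polynomials, configuration sums and string functions}
\label{sec def}

For $N\in\Zp$ and $k\in\Z$ the Gaussian polynomial is
$\qbins{N}{k}=(q)_N/\bigl((q)_k(q)_{N-k}\bigr)$, which vanishes unless
$0\leq k\leq N$. Taking a common denominator gives
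\begin{equation}\label{ballot}
\qbin{N}{k}-\qbin{N}{k-1}=
(q^k-q^{N-k+1})\,\frac{(q)_N}{(q)_k(q)_{N-k+1}},
\end{equation}
and also the two forms of the $q$-Pascal rule,
\begin{equation}\label{pascal}
\qbin{N+1}{k}=\qbin{N}{k-1}+q^k\qbin{N}{k}
=\qbin{N}{k}+q^{N-k+1}\qbin{N}{k-1}.
\end{equation}
If we expand $\qbins{N+2}{k+1}$ by the first form, and both resulting terms
by the second, we get
\begin{equation}\label{pascal2}
\qbin{N+2}{k+1}=(1+q^{N+1})\qbin{N}{k}+q^{k+1}\qbin{N}{k+1}
+q^{N-k+1}\qbin{N}{k-1}.
\end{equation}
These formulas hold for every $k\in\Z$. Because $(q)_n$ has a nonzero
limit, the Gaussian polynomials and the fraction in \eqref{ballot} are
bounded in modulus by a constant $K$ that depends on $q$ alone.

The next definition is taken from \cite[Secs.~2 and 3]{SW02}, and is needed
only for Corollary~\ref{cor}.

\begin{definition}
Let $p,p',\ell$ be integers with $1\leq p<p'$ and $0\leq\ell\leq p'-2$, and
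let $m\in\Zp$ have the parity of $\ell$. The one-dimensional configuration
sum is
\begin{multline}\label{X}
X^{(p,p')}_{0,\ell+1}(m,1)\\
=\sum_{j\in\Z}\Bigl\{q^{pj(p'j-\ell-1)}\qbins{m}{(m+\ell)/2-p'j}
-q^{pj(p'j+\ell+1)}\qbins{m}{(m-\ell-2)/2-p'j}\Bigr\},
\end{multline}
and the normalized string function is
\begin{multline}\label{C}
\C^{(p,p')}_{m,\ell}(q)=\frac{1}{(q)_{\infty}^3}
\sum_{j\in\Z}q^{pj(p'j+\ell+1)}\\
\times\sum_{i=1}^{\infty}(-1)^i q^{\frac{1}{2}i(i+m)}
\Bigl\{q^{\frac{1}{2}i(2p'j+\ell+1)}-q^{-\frac{1}{2}i(2p'j+\ell+1)}\Bigr\}.
\end{multline}
\end{definition}
For coprime $p$ and $p'$ the series \eqref{C} is, up to a power of $q$, a
string function of A$_1^{(1)}$ at level $p'/p-2$.

\section{The Schilling--Warnaar pairs}\label{sec main}

We come to the main theorem of \cite{SW02}.

\begin{theorem}[{\cite[Thm.~4.1]{SW02}}]\label{thm}
Let $\eta\in\Zp$, $j\in\Z$ and $a=q^{\eta}$. Then \eqref{CBP} is satisfied by
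\begin{equation}\label{pair}
\begin{split}
\gamma_L&=\frac{1}{(q)_{\infty}^2(aq)_{\infty}}
\sum_{i=1}^{\infty}(-1)^i q^{\frac{1}{2}i(i+2L+\eta)}
\Bigl\{q^{\frac{1}{2}i(2j+\eta+1)}-q^{-\frac{1}{2}i(2j+\eta+1)}\Bigr\},\\[1mm]
\delta_L&=\qbin{2L+\eta}{L-j}-\qbin{2L+\eta}{L-j-1}.
\end{split}
\end{equation}
\end{theorem}

The fractional-level pairs are linear combinations of these. We derive them
first, in the same way as in \cite{SW02}.

\begin{corollary}[{\cite[Cor.~4.2]{SW02}}]\label{cor}
Let $1\leq p<p'$, $0\leq\ell\leq p'-2$ and $\eta\geq 0$ be integers, with
$\ell+\eta$ even. Then \eqref{CBP} holds for $a=q^{\eta}$ and
\begin{equation*}
\gamma_L=(q)_{\eta}\,\C^{(p,p')}_{2L+\eta,\ell}(q),\qquad
\delta_L=X^{(p,p')}_{0,\ell+1}(2L+\eta,1).
\end{equation*}
\end{corollary}

\begin{proof}
Denote the pair \eqref{pair} by $(\gamma^{(j)},\delta^{(j)})$, and put
$J=p'j+(\ell-\eta)/2$. The pair in the corollary equals
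$\sum_{j\in\Z}q^{pj(p'j+\ell+1)}(\gamma^{(J)},\delta^{(J)})$.
For $\gamma$ this is \eqref{C}. For $\delta$ it is \eqref{X}, once we apply
$j\to -j$ and $\qbins{m}{k}=\qbins{m}{m-k}$ to the first term.
By \eqref{ballot} we have $|\delta^{(J)}_r|\leq 2K|q|^{r-|J|}$, so the
double sum over $r$ and $j$ arising from \eqref{CBP} converges absolutely,
and its order may be reversed.
\end{proof}

For the theorem we need one recurrence.

\begin{lemma}\label{lem}
Let $m\in\Zp$ and $xy=q^{m+1}$. For $n\in\Zp$ set
\begin{equation*}
D_n=\sum_{i\geq 1}c_i\qbin{2n+m}{n-i},\qquad\text{where}\quad
c_i=(-1)^i q^{\binom{i}{2}}(y^i-x^i).
\end{equation*}
Then
\begin{equation}\label{rec}
D_{n+1}=(1-xq^n)(1-yq^n)D_n+(x-y)q^n\qbin{2n+m}{n}.
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $b_i=\qbins{2n+m}{n-i}$. By \eqref{pascal2} with $N=2n+m$ and
$k=n-i$,
\begin{equation*}
D_{n+1}=\sum_{i\geq 1}c_i
\bigl\{(1+xyq^{2n})b_i+q^{n-i+1}b_{i-1}+xyq^{n+i}b_{i+1}\bigr\}.
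\end{equation*}
The coefficient of $b_0$ is $q^nc_1=(x-y)q^n$. Since $c_0=0$, the coefficient
of $b_i$ for each $i\geq 1$ is
\begin{equation*}
(1+xyq^{2n})c_i+q^n\bigl(q^{-i}c_{i+1}+xyq^{i-1}c_{i-1}\bigr).
\end{equation*}
This equals $(1-xq^n)(1-yq^n)c_i$, because the last expression in
parentheses is
\begin{equation*}
-(-1)^i q^{\binom{i}{2}}\bigl\{y^{i+1}-x^{i+1}+xy^i-yx^i\bigr\}
=-(x+y)c_i. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix $L$, and in Lemma~\ref{lem} take
\begin{equation*}
m=2L+\eta,\qquad x=q^{L-j},\qquad y=q^{L+j+\eta+1}.
\end{equation*}
In this notation \eqref{pair} reads
\begin{equation*}
\gamma_L=\frac{(q)_{\eta}}{(q)_{\infty}^3}\sum_{i\geq 1}c_i,\qquad
\delta_{L+n}=(x-y)q^n(q)_{2n+m}
\frac{(xq^{n+1},yq^{n+1})_{\infty}}{(q)_{\infty}^2},
\end{equation*}
where for $\delta$ we have used \eqref{ballot} with $N=2n+m$ and $k=n+L-j$.
Put
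\begin{equation}\label{T}
T_n=\frac{(q)_{\eta}}{(q)_{\infty}^2}\,(xq^n,yq^n)_{\infty}D_n.
\end{equation}
Multiplying \eqref{rec} by
$(q)_{\eta}(xq^{n+1},yq^{n+1})_{\infty}/(q)_{\infty}^2$ we find
\begin{equation}\label{tel}
T_{n+1}-T_n=\frac{(q)_{\eta}\,\delta_{L+n}}{(q)_n(q)_{n+m}}
=\frac{\delta_{L+n}}{(q)_n(aq)_{2L+n}},
\end{equation}
which is the term $r=L+n$ of \eqref{CBP}. As $T_0=0$, the $T_n$ are the
partial sums of that series. Now let $n\to\infty$. The Gaussian
polynomials in $D_n$ are bounded by $K$ and each tends to $1/(q)_{\infty}$,
while $\sum_i|c_i|<\infty$. Hence $D_n\to\sum_{i\geq 1}c_i/(q)_{\infty}$ by
dominated convergence, and $T_n\to\gamma_L$.
\end{proof}

\section{Terminating pairs and partial theta functions}\label{sec fin}

We close with two by-products of the proof. Bailey's original
conjugate pair has a parameter $M$ beyond which both sequences vanish.
By omitting the final limit we can give \eqref{pair} such a parameter too.

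\begin{proposition}
Let $\eta,M\in\Zp$, $j\in\Z$ and $a=q^{\eta}$. For $L\leq M$ let $\delta_L$
be as in \eqref{pair} and let
\begin{multline*}
\gamma_L=\frac{(q)_{\eta}}{(q)_{M-j}(q)_{M+j+\eta+1}}\\
\times\sum_{i=1}^{M-L+1}(-1)^i q^{\binom{i}{2}+iL}
\bigl\{q^{i(j+\eta+1)}-q^{-ij}\bigr\}\qbin{2M+\eta+2}{M-L-i+1}.
\end{multline*}
For $L>M$ let $\gamma_L=\delta_L=0$. Then $(\gamma,\delta)$ satisfies
\eqref{CBP}.
\end{proposition}

\begin{proof}
For $L\leq M$ the sum of \eqref{tel} over $0\leq n\leq M-L$ is $T_{M-L+1}$,
which by \eqref{T} is the stated $\gamma_L$.
\end{proof}

Secondly, it is not essential in Lemma~\ref{lem} that $m$ be an integer.

\begin{proposition}[{\cite[Lemma~4.3]{SW02}}]
Equation \eqref{diff} holds for all complex $x$ and $y$.
\end{proposition}

\begin{proof}
For $k\geq 0$ we have $\qbins{N}{k}=(q^{N-k+1})_k/(q)_k$. For fixed $k$,
equation \eqref{pascal2} is therefore an identity between polynomials in
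$q^N$, and it stays true when $q^N$ is replaced by any complex number.
So the proof of Lemma~\ref{lem} applies to arbitrary $x$ and $y$ if we read
$q^m$ as $xy/q$, that is, if we read $\qbins{2n+m}{n-i}$ as
$(xyq^{n+i})_{n-i}/(q)_{n-i}$ for $0\leq i\leq n$ and as zero for $i>n$.
Multiplying \eqref{rec} by $(xq^{n+1},yq^{n+1})_{\infty}$ and summing gives
\begin{equation*}
(xq^n,yq^n)_{\infty}\sum_{i=1}^n c_i\,\frac{(xyq^{n+i})_{n-i}}{(q)_{n-i}}
=(x-y)\sum_{r=0}^{n-1}\frac{q^r(xyq^r)_r}{(q)_r}\,
(xq^{r+1},yq^{r+1})_{\infty}.
\end{equation*}
The fractions on the left are bounded uniformly in $n$ and $i$, and each tends
to $1/(q)_{\infty}$. Letting $n\to\infty$ yields \eqref{diff}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW07}
G.~E.~Andrews and S.~O.~Warnaar,
\emph{The product of partial theta functions},
Adv. in Appl. Math. \textbf{39} (2007), 116--120.

\bibitem{Bailey49}
W.~N.~Bailey,
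\emph{Identities of the Rogers--Ramanujan type},
Proc. London Math. Soc. (2) \textbf{50} (1949), 1--10.

\bibitem{Berkovich}
A.~Berkovich,
\emph{On the difference of partial theta functions},
arXiv:0712.4087.

\bibitem{Chen26}
Q.~Chen,
\emph{Some new results on Andrews' and Warnaar's $q$-identities},
arXiv:2603.28154.

\bibitem{CX09}
W.~Y.~C.~Chen and E.~X.~W.~Xia,
\emph{The $q$-WZ method for infinite series},
J. Symbolic Comput. \textbf{44} (2009), 960--971; arXiv:0806.2491.

\bibitem{JKK16}
K.~Q.~Ji, B.~Kim and J.~S.~Kim,
\emph{Combinatorial proof of a partial theta function identity of Warnaar},
Int. J. Number Theory \textbf{12} (2016), 1475--1482.

\bibitem{Kim10}
B.~Kim,
\emph{Combinatorial proofs of certain identities involving partial theta
functions},
Int. J. Number Theory \textbf{6} (2010), 449--460.

\bibitem{Ma12}
X.~Ma,
\emph{The $t$-coefficient method to partial theta function identities and
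Ramanujan's ${_1\psi_1}$ summation formula},
J. Math. Anal. Appl. \textbf{396} (2012), 844--854.

\bibitem{MacMahon}
P.~A.~MacMahon,
\emph{Combinatory Analysis}, Vol.~II,
Cambridge University Press, Cambridge, 1916.

\bibitem{SW02}
A.~Schilling and S.~O.~Warnaar,
\emph{Conjugate Bailey pairs. From configuration sums and fractional-level
string functions to Bailey's lemma},
Contemp. Math. \textbf{297} (2002), 227--255; arXiv:math/9906092.

\bibitem{Sun20}
L.~H.~Sun,
\emph{An extension of the Andrews--Warnaar partial theta function identity},
Adv. in Appl. Math. \textbf{115} (2020), 101985.

\bibitem{WM18}
J.~Wang and X.~Ma,
\emph{On the Andrews--Warnaar identities for partial theta functions},
Adv. in Appl. Math. \textbf{97} (2018), 36--53; arXiv:1709.07389.

\bibitem{Warnaar03}
S.~O.~Warnaar,
\emph{Partial theta functions. I. Beyond the lost notebook},
Proc. London Math. Soc. (3) \textbf{87} (2003), 363--395.

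\bibitem{Warnaar04}
S.~O.~Warnaar,
\emph{The Bailey lemma and Kostka polynomials},
J. Algebraic Combin. \textbf{20} (2004), 131--171; arXiv:math/0207030.

\end{thebibliography}

\end{document}
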